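# Incremental fitness networks without multilinks: the degree distribution at every density

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an incremental fitness network, $L$ links are placed one at a time among $N$ nodes, with probabilities set by the node fitnesses. Vanni (2021) solved this model for multigraphs, and his solution applies to simple graphs only while repeated links are negligible. We treat the simple graph for every linking function and every $L$. Its degree distribution is within $O(\log N/N)$ in total variation of an explicit formula, with a universal constant, and this rate is optimal. The bound follows from a theorem on the joint law of any set of links. We also find the limiting distance between the whole incremental network and the closest independent-link model conditioned to have $L$ links. It depends on a single correlation coefficient. For a fixed non-constant linking function it is positive at every intermediate density. For sparse scale-free networks of growing average degree it is positive exactly when the link weights have tail index below one.

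## 1 Introduction

Studies of financial contagion compare networks with different levels of connectivity, so it is useful to fix the number of links in advance. In a fitness model, node $i$ carries a value $x_i$, such as the size of a bank, and a linking function $f(x_i,x_j)$ governs the link from $i$ to $j$. There are two ways to build such a network.

1. *Random generation.* Links appear independently, and their number is random (Caldarelli et al., 2002; Boguñá and Pastor-Satorras, 2003).
2. *Incremental generation.* Links are added one by one, with probability proportional to $f$, until there are $L$ of them.

Vanni (2021) studied the second prescription through a master equation. He found a binomial law for the degree of a node of given fitness. For $f\propto x^\alpha y^\beta$ and fitness density $\rho(x)\propto x^{-\mu}$, he deduced that both prescriptions have out-degree exponent $1+(\mu-1)/\alpha$. When multilinks are forbidden, the master equation fails as the hubs saturate. He examined that regime by simulation and by approximate arguments.

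Several earlier results bear on the simple graph. Linking probabilities of the form $1-e^{-\kappa f}$ are used for the static model by Lee et al. (2006) and by Flegel and Sokolov (2013). In statistics, the incremental rule is called successive sampling, and the same expression approximates the probability that one given item is drawn (Rosén, 1972). It also appears in caching (Fagin, 1977). In that setting Jiang et al. (2017) bound the error for a single item by $O(\sqrt{\log L/L})$, under a regularity condition on the weights. A degree distribution, however, depends on the joint law of $N-1$ links. Diaconis and Freedman (1980) control such joint laws for equal weights. Van Santvoort and van der Hoorn (2023) transfer limits of monotone events to a different model, in which the number of links is fixed for each pair of node types. For whole samples, Hájek (1964) developed the theory of conditioned independent sampling, and Berger (1998) gave sufficient conditions for successive sampling to be close to it.

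This paper makes three contributions. It extends the Diaconis–Freedman bound to arbitrary weights, which gives the degree distribution of the simple graph at all densities with the optimal error. It determines how far the two prescriptions are from each other as laws of the whole network. It then applies these results to scale-free fitness. The main proofs are in the appendices.

## 2 Incremental model

Fix the fitnesses. For a link $\ell=(i,j)$ with $i\ne j$, write $f_\ell=f(x_i,x_j)$. Let $\mathcal E$ be the set of links with $f_\ell>0$, and let $1\le L<|\mathcal E|$. The network $G_L$ is built as follows.

- Start with no links.
- Add one of the absent links, chosen with probability proportional to $f_\ell$.
- Stop after $L$ additions.

We identify a network with its set of links. Let $\kappa>0$ be the unique solution of
$$\sum_{\ell\in\mathcal E}\big(1-e^{-\kappa f_\ell}\big)=L, \tag{1}$$
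and put
$$w_\ell=\kappa f_\ell,\qquad q_\ell=e^{-w_\ell},\qquad p_\ell=1-q_\ell .$$
The random counterpart $H$ contains each link $\ell$ independently with probability $p_\ell$.

Three sums control the comparison:
$$V=\sum_\ell p_\ell q_\ell,\qquad D=\sum_\ell w_\ell q_\ell,\qquad I=\sum_\ell \frac{w_\ell^2q_\ell}{p_\ell}.$$
They are the variance of the number of links of $H$, the derivative of its mean with respect to $\log\kappa$, and the Fisher information about $\log\kappa$. Since $p_\ell\le w_\ell$, we have $V\le D\le I$. The Cauchy–Schwarz inequality gives $D^2\le VI$.

Let $h$ be the smallest number such that
$$h\ge \frac{12I}{D},\qquad \sum_\ell \frac{w_\ell^2q_\ell}{p_\ell}\,e^{w_\ell/h}\le 3I. \tag{2}$$
Thus $h\ge12$. It is large only when nearly saturated links are influential, and it stays bounded in the examples of Section 3. Throughout, $d_{TV}$ is the total variation distance, and $C,c$ are positive universal constants that may change from line to line.

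### 2.1 Degree distribution at any density

**Theorem 1.** *For all weights and all $L$, there are numbers $\lambda_\ell\ge0$ such that*
$$d_{TV}(G_L\cap S,\;H\cap S)\le\sum_{\ell\in S}\lambda_\ell\qquad\text{for every }S\subseteq\mathcal E,$$
*and*
$$\sum_{\ell\in\mathcal E}\lambda_\ell\le C\min(h,\sqrt V).$$
*Moreover, $\min(h,\sqrt V)\le C\log(L+1)$.*

The proof is in Appendices A and B. The theorem says that a single error of at most logarithmic size is shared among all the links.

Let $P_L(k)$ be the expected fraction of nodes with out-degree $k$ in $G_L$. The corresponding quantity for $H$ is
$$P^*(k)=\frac1N\sum_{i=1}^N\,[z^k]\prod_{j\ne i}\Big(e^{-\kappa f(x_i,x_j)}+z\big(1-e^{-\kappa f(x_i,x_j)}\big)\Big), \tag{3}$$
where $[z^k]$ extracts a coefficient.

**Corollary 2.** *For all fitnesses, linking functions and $L$,*
$$d_{TV}(P_L,P^*)\le \frac{C\min(h,\log N)}{N}. \tag{4}$$
*The same bound holds for the variance of the fraction of nodes whose out-degree lies in any given set. Conversely, for every large $N$ there are fitnesses, a factorizable linking function and an $L$ with $d_{TV}(P_L,P^*)\ge c\log N/N$.*

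*Proof.* Let $S_i$ be the set of links leaving node $i$, and let $\lambda(S_i)=\sum_{\ell\in S_i}\lambda_\ell$. The $S_i$ partition $\mathcal E$, so averaging Theorem 1 over $i$ gives (4).

Distinct out-degrees are independent in $H$. Applying the theorem to $S_i$, $S_j$ and $S_i\cup S_j$ therefore bounds the covariance of the two indicators in $G_L$ by $2\lambda(S_i)+2\lambda(S_j)$. Hence the variance is at most $(1+4\sum_\ell\lambda_\ell)/N$. The converse is proved in Appendix B.4. ∎

The same statements hold for in-degrees. When all the $w_\ell$ are small, $p_\ell\approx Lf_\ell/\sum_{\ell'}f_{\ell'}$, and (3) reduces to the Poisson mixture of Vanni (2021).

### 2.2 The law of the whole network

For constant $f$, the incremental network has exactly the law of the random network conditioned to have $L$ links. We now ask whether this identity survives asymptotically for general $f$.

Let $H_L$ be $H$ conditioned on $|H|=L$, and define
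$$r=\frac{D}{\sqrt{VI}}\in(0,1].$$
This is the correlation between $|H|$ and $\sum_{\ell\in H}w_\ell/p_\ell$. With $\Phi$ the standard normal distribution function, set
$$\Delta(r)=d_{TV}\big(\mathcal N(0,1),\mathcal N(0,r^{-2})\big)=2\Phi(z_r)-2\Phi(rz_r),\qquad z_r=\sqrt{\frac{2\log(1/r)}{1-r^2}}.$$
By continuity, $\Delta(0)=1$ and $\Delta(1)=0$.

**Theorem 3.** *Consider any sequence of models with $V/h^2\to\infty$. This holds in particular if $V/\log^2(L+1)\to\infty$. Then*
$$d_{TV}(G_L,H_L)=\Delta(r)+o(1).$$
*If also $\liminf r>0$, the two laws are mutually contiguous, and*
$$\inf_{H'_L}d_{TV}(G_L,H'_L)=\Delta(r)+o(1).$$
*The infimum is over all independent-link models on $\mathcal E$, with arbitrary probabilities, conditioned to have $L$ links.*

The proof is in Appendix C. Under the stated assumption, $G_L$ and $H_L$ are asymptotically equivalent if and only if $r\to1$. If $r$ tends to a value in $(0,1)$, they still have the same events of probability tending to one. However, no other choice of linking probabilities reduces the limiting distance.

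Theorems 1 and 3 use no graph structure. They also hold for undirected networks, and for successive sampling from any finite weighted set.

## 3 Properties of the incremental model

Now draw the fitnesses independently from a density $\rho$, and fix $f>0$. Put
$$d_N=\frac{L}{N(N-1)},\qquad W=f(x_1,x_2),\qquad F_t(x)=\int\big(1-e^{-tf(x,y)}\big)\rho(y)\,dy .$$
Define $t_N$ by $\mathbb E(1-e^{-t_NW})=d_N$, and let $k_i$ be the out-degree of node $i$ in $G_L$.

**Proposition 4.** *The following limits hold in probability as $N\to\infty$.*

*(a) Suppose $d_N\to d\in(0,1)$, so that $t_N\to t\in(0,\infty)$. The empirical distribution of the $k_i/N$ converges weakly to the law of $F_t(x_1)$. With $w=tW$,*
$$r^2\to\frac{\big(\mathbb E\,we^{-w}\big)^2}{\mathbb E\big[e^{-w}-e^{-2w}\big]\;\mathbb E\big[w^2/(e^w-1)\big]} .$$
*This limit is below one unless $W$ is almost surely constant.*

*(b) Suppose $\rho(x)=(\mu-1)x^{-\mu}$ on $[1,\infty)$ and $f=x^\alpha y^\beta$, with $\mu>1$ and $\alpha,\beta>0$. Let $d_N\to0$ and $L/N\to\infty$, and put $\theta=(\mu-1)/\max(\alpha,\beta)$. Then*
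$$r^2\to\begin{cases}1,&\theta\ge1,\\[4pt] \dfrac{\theta}{(2^\theta-1)(1-\theta)\,\zeta(2-\theta)}<1,&\theta<1,\end{cases} \tag{5}$$
*where $\zeta$ is the Riemann zeta function. If also $\bar k_N:=NF_{t_N}(1)\to\infty$, the empirical distribution of the $k_i/\bar k_N$ converges weakly to the Pareto law on $[1,\infty)$ with density exponent*
$$\tau_{\rm out}=1+\frac{\max(\mu-1,\beta)}{\alpha}. \tag{6}$$

*In both cases, $h$ is bounded by a constant with probability tending to one.*

The proof is in Appendix D.

**Degree distribution.** In both cases the error in (4) is $O(1/N)$. By (6), the exponent $1+(\mu-1)/\alpha$ extends to untruncated Pareto fitness in this regime exactly when $\beta\le\mu-1$. For $\alpha=\beta>\mu-1$, (6) gives the exponent $2$ found for related models by Flegel and Sokolov (2013) and Avena et al. (2022).

**The congestion hump.** Take $f=x^\alpha y^\beta$ and $\rho\propto x^{-\mu}$ on $[a,b]$. Put $\tau=1+(\mu-1)/\alpha$ and $\Psi(u)=\int(1-e^{-uy^\beta})\rho(y)\,dy$. By part (a), the limiting density of $k/N$ at the point $\Psi(u)$ is proportional to
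$$\frac{u^{-\tau}}{\Psi'(u)},\qquad ta^\alpha\le u\le tb^\alpha .$$
Where $\Psi$ is nearly linear, this is the sparse power law. Since $-\Psi''/\Psi'\ge a^\beta$, the density increases wherever $u>\tau a^{-\beta}$, and this range is nonempty for $d$ close enough to one. A hump of the kind observed by Vanni (2021) therefore persists as $N\to\infty$.

**Isolated nodes.** Apply Theorem 1 to the set of links touching each node. Every link lies in two such sets. For any fixed fitnesses, the expected number of isolated nodes is therefore
$$\sum_i\exp\Big(-\kappa\sum_{j\ne i}\big[f(x_i,x_j)+f(x_j,x_i)\big]\Big)+O\big(\min(h,\log N)\big).$$

**Equivalence of the prescriptions.** In both parts of Proposition 4, $V$ has order $L$, so Theorem 3 applies conditionally on the fitnesses. At intermediate density, equivalence holds only for a constant linking function. In the sparse scale-free case it holds exactly when $\theta\ge1$.

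## 4 Conclusions

The single equation (1) determines the degree distribution of the simple incremental network at every density, with worst-case error of order $\log N/N$. Agreement of degree distributions does not imply that the incremental and random prescriptions generate the same network. The difference between them is measured by $\Delta(r)$. Theorem 3 leaves open the case $V=O(h^2)$, in which very few links are uncertain. Theorem 1 covers that case as well.

---

# APPENDICES

## A Exponential clocks

We use the classical representation of successive sampling; see Gordon (1983). Give each link an independent exponential arrival time of rate $w_\ell$. Let $H(t)$ be the set of links that have arrived by time $t$, and let $\sigma$ be the $L$-th arrival time. By lack of memory, we may take
$$G_L=H(\sigma),\qquad H=H(1).$$

For $A\subseteq\mathcal E$, let $K_A(t)=|H(t)\cap A|$, with mean $m_A(t)$ and variance $v_A(t)$. Let $V_A,D_A,I_A$ be the three sums restricted to $A$. We omit the subscript when $A=\mathcal E$. Put $\delta=1/h\le1/12$, and
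$$b_\ell(t)=-\frac{d^2}{dt^2}\log(1-e^{-w_\ell t})=\frac{w_\ell^2}{4\sinh^2(w_\ell t/2)} .$$
This function is decreasing and at most $t^{-2}$, and $p_\ell b_\ell(1)=w_\ell^2q_\ell/p_\ell$.

**Lemma 5.** *If $V\ge1$, then $h\le C\log(L+1)$. In all cases, for $|s|\le\delta$ and every $A$,*
$$|m_A'(1+s)-D_A|\le \tfrac14h|s|D,\qquad |v_A(1+s)-V_A|\le\tfrac18h|s|V, \tag{7}$$
$$\sum_\ell p_\ell\,|b_\ell(1+s)-b_\ell(1)|\le3h|s|I. \tag{8}$$

*Proof.* At most $2L$ links have $w_\ell>1$, because each has $p_\ell>1/2$. For these links, $(w_\ell^2q_\ell/p_\ell)e^{w_\ell/2}\le18e^{-w_\ell/4}$. With $y=4\log(144L)$, it follows that
$$\sum_{w_\ell>y}(w_\ell^2q_\ell/p_\ell)\,e^{w_\ell/2}\le\tfrac14 .$$
Suppose $V\ge1$. Since $w_\ell/p_\ell\le1+w_\ell$, we get $I\le(1+y)D+\frac14\le(2+y)D$. If $h$ is replaced by any number at least $y$, the sum in (2) is at most $eI+\frac14\le3I$. Hence $h\le12(2+y)$.

On $[1-\delta,1+\delta]$, (2) gives $|m_A''|\le3I\le hD/4$. Also $|v_A'|\le m_A'\le5D/4\le hV/8$, since $D/V\le I/D\le h/12$. This proves (7).

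On the same interval, $|(\log b_\ell)'|\le w_\ell+2/t\le w_\ell+3$. By convexity,
$$|b_\ell(1+s)/b_\ell(1)-1|\le h|s|\big(e^{(w_\ell+3)/h}-1\big).$$
By (2), the sum in (8) is at most $h|s|(3e^{1/4}-1)I\le3h|s|I$. ∎

## B Local comparison: proof of Theorem 1

The last assertion of the theorem follows from Lemma 5 if $V\ge1$, and is trivial otherwise.

If $V\le h^2$, take $\lambda_\ell=\mathbb P(\ell\in G_L\triangle H)$. One of the two networks contains the other, so $\sum_\ell\lambda_\ell=\mathbb E|K(1)-L|\le\sqrt V$. In B.1–B.3 we may therefore assume $V>h^2$.

### B.1 Restricting the stopping time

Let $[t]$ denote the point of $[1-\delta,1+\delta]$ nearest to $t$, and put $\widetilde G=H([\sigma])$. Then
$$|\widetilde G\triangle G_L|=(K(1-\delta)-L)_++(L-K(1+\delta))_+ .$$
By (7), $|m(1\pm\delta)-L|\ge3\delta D/4$ and $v(1\pm\delta)\le9V/8$. The inequality $(y-u)_+\le y^2/(4u)$, valid for $u>0$, gives
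$$\mathbb E|\widetilde G\triangle G_L|\le \frac{3hV}{4D}\le h. \tag{9}$$

### B.2 Arrival times outside $S$

Fix $S$ with $D_S\le D/2$ and $V_S\le V/2$, and let $A=\mathcal E\setminus S$. By (7), on $[1-\delta,1+\delta]$ we have
$$D/4\le m_A'\le5D/4,\qquad 3V/8\le v_A\le9V/8. \tag{10}$$
For an integer $j$, define
$$U_j=\inf\{t\ge0:K_A(t)\ge j\}\in[0,\infty],\qquad s_j=[U_j]-1,\qquad y_j=j-m_A(1).$$

**Lemma 6.** *We have*
$$|\mathbb Es_j|\le C\,\frac{|y_j|+h}{D},\qquad \mathbb Es_j^2\le C\,\frac{V+y_j^2}{D^2}.$$

*Proof.* Put $z(y,t)=(y-m_A(t))/\sqrt{v_A(t)}$. We use the non-uniform Berry–Esseen inequality of Bikelis; see Chen and Shao (2001). The third absolute central moment of a Bernoulli variable is at most its variance, so the inequality reads
$$\big|\mathbb P(K_A(t)<y)-\Phi(z(y,t))\big|\le \frac{C}{\sqrt{v_A(t)}\,(1+|z(y,t)|)^{3}} . \tag{11}$$
By (10), uniformly in $y$,
$$\int_{1-\delta}^{1+\delta}\frac{dt}{\sqrt{v_A(t)}\,(1+|z(y,t)|)^3}\le \frac CD. \tag{12}$$

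Now $\mathbb Es_j=\int_{1-\delta}^{1+\delta}\mathbb P(K_A(t)<j)\,dt-\delta$. By (11) and (12), this is within $C/D$ of $M(j)$, where
$$M(y)=\int_{1-\delta}^{1+\delta}\Phi(z(y,t))\,dt-\delta .$$
Estimate (12) also gives $|M'|\le C/D$. It remains to bound
$$M(m_A(1))=\int_0^\delta\big[\Phi(z_-(s))-\Phi(z_+(s))\big]\,ds,\qquad z_\pm(s)=\frac{|m_A(1\pm s)-m_A(1)|}{\sqrt{v_A(1\pm s)}} .$$
By (7) and (10), both $z_\pm(s)$ equal $(1+O(hs))D_As/\sqrt{V_A}$, and both are at least $cDs/\sqrt V$. Therefore
$$|M(m_A(1))|\le C\int_0^\infty hs\,\frac{Ds}{\sqrt V}\,e^{-cD^2s^2/V}\,ds\le \frac{ChV}{D^2}\le\frac{Ch}{D}.$$
This proves the first bound.

For $8|y_j|/D\le s<\delta$, (10) gives $m_A(1+s)-j\ge Ds/8$ and $j-m_A(1-s)\ge Ds/8$. Since $v_A\ge1$, (11) yields
$$\mathbb P(|s_j|>s)\le C(1+Ds/\sqrt V)^{-3}.$$
Integrate against $2s\,ds$, bounding the probability by one for smaller $s$. This proves the second bound. ∎

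### B.3 A lower bound for every configuration

For $g\subseteq S$, let $\pi_t(g)=\mathbb P(H(t)\cap S=g)$ and $j=L-|g|$. We claim that, almost surely, $H([U_j])\cap S=g$ implies $[\sigma]=[U_j]$. There are three cases.

- If $U_j\le1-\delta$, then $K(1-\delta)\ge L$, so $\sigma\le1-\delta$.
- If $U_j>1+\delta$, then $K(1+\delta)<L$, so $\sigma>1+\delta$.
- Otherwise the arrival at time $U_j$ is the $L$-th arrival overall.

Since $U_j$ is independent of the clocks in $S$, the claim gives
$$R(g):=\frac{\mathbb P(\widetilde G\cap S=g)}{\pi_1(g)}\ \ge\ \mathbb E\,\frac{\pi_{1+s_j}(g)}{\pi_1(g)} .$$
For $|s|\le\delta$, Taylor's formula gives $\log(\pi_{1+s}(g)/\pi_1(g))\ge sZ-s^2B/2$, where
$$Z=\sum_{\ell\in S}\frac{w_\ell}{p_\ell}\big(\mathbf 1_{\ell\in g}-p_\ell\big),\qquad B=\sum_{\ell\in g}b_\ell(1-\delta).$$
As $e^y\ge1+y$, we obtain
$$1-R(g)\le|Z|\,|\mathbb Es_j|+\tfrac12B\,\mathbb Es_j^2.$$
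Put $Y=|g|-m_S(1)$, so that $y_j=-Y$. Using Lemma 6 when $Y^2\le V$,
$$(1-R(g))_+\le\mathbf 1_{\{Y^2>V\}}+C\,\frac{|Z|(|Y|+h)}{D}+C\,\frac{BV}{D^2}.$$

Average over $g$ with law $\pi_1$. The left side becomes $d_{TV}(\widetilde G\cap S,H\cap S)$. Write $J_S=\sum_{\ell\in S}p_\ell b_\ell(1-\delta)$. Then
$$\mathbb EY^2=V_S\le\mathbb EZ^2=I_S\le J_S=\mathbb EB,\qquad \mathbb E|Z|\le2D_S .$$
By Cauchy–Schwarz and $V\le D$,
$$d_{TV}(\widetilde G\cap S,H\cap S)\le C\Big(\frac{V_S}{V}+\frac{hD_S}{D}+\frac{J_S}{D}\Big).$$
With $C\ge2$, this also holds when $D_S>D/2$ or $V_S>V/2$, because the right side then exceeds one. We may therefore take
$$\lambda_\ell=\mathbb P(\ell\in\widetilde G\triangle G_L)+C\Big(\frac{p_\ell q_\ell}{V}+\frac{hw_\ell q_\ell}{D}+\frac{p_\ell b_\ell(1-\delta)}{D}\Big).$$
By (8) and (9), the sum is at most $h+C(1+h+4I/D)=O(h)$. This proves Theorem 1. ∎

### B.4 The logarithm is necessary

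Let $n=N-1$ and $f(x,y)=x$. Give $N_1=\lfloor N/2\rfloor$ heavy nodes the fitness $\log n$. Give the other $N_0$ nodes, called light, the fitness $-\log(1-p_0)$, where $p_0=\lfloor N_0\log n\rfloor/(N_0n)$. Take
$$L=N_1(n-1)+\lfloor N_0\log n\rfloor .$$
Then $\kappa=1$, and both $V$ and $D$ have order $N\log N$.

Let $S$ be the set of links leaving one heavy node, and let $A=\mathcal E\setminus S$. Put $j=L-(n-1)=m_A(1)$ and
$$u(t)=\mathbb P(K_S(t)=n-1)=n^{1-t}(1-n^{-t})^{n-1}.$$
If this node has out-degree $n-1$ in $G_L$, then either the last link lies in $S$ or $K_S(U_j)=n-1$. By symmetry, the first event has probability at most $1/N_1$. So the node has out-degree $n-1$ with probability at most $\mathbb Eu(U_j)+1/N_1$.

The function $\log u$ is concave and has its maximum at $t=1$. Put $s=(N\log N)^{-1/2}$. For large $N$, $(\log u)''\le-\frac12\log^2n$ on $[1,1+s]$. Since $u(1)\ge1/e$,
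$$u(t)\le u(1)-c\,\frac{\log N}{N}\qquad\text{for all }t\ge1+s .$$
Also $m_A(1+s)-j\le sD=O(\sqrt{N\log N})$ and $v_A(1+s)\ge cN\log N$. The central limit theorem gives $\mathbb P(U_j>1+s)\ge c$. Hence $\mathbb Eu(U_j)\le u(1)-c\log N/N$.

A light node has out-degree $n-1$ with probability at most
$$\mathbb P(K(2)<L)+\mathbb P\big(\mathrm{Bin}(n,2p_0)\ge n-1\big).$$
Both terms are $O(1/N)$ by Chebyshev's inequality; for the first, note that $m(2)-L$ and $v(2)$ have order $N\log N$. Averaging over the nodes gives $P_L(n-1)\le P^*(n-1)-c\log N/N$ for large $N$. This completes the proof of Corollary 2. ∎

## C Global comparison: proof of Theorem 3

### C.1 Conditioning on the number of links

The next lemma is of a classical type (Hájek, 1964). We include a proof of the form we need.

**Lemma 7.** *Consider any triangular array of independent Bernoulli variables $X_\ell$, with means $p_\ell=1-q_\ell$ summing to an integer $L$. Let $V=\sum p_\ell q_\ell$ and $Y=\sum a_\ell(X_\ell-p_\ell)$. Let $Q$ be the law given $\sum X_\ell=L$.*

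*(i) If $\sum a_\ell^2p_\ell q_\ell\to0$, then $Y\to0$ in $Q$-probability.*

*(ii) Suppose $V\to\infty$, $\sum a_\ell^2p_\ell q_\ell\to v$, $\sum a_\ell p_\ell q_\ell=o(\sqrt V)$ and $\sum|a_\ell|^3p_\ell q_\ell\to0$. Then $Y\Rightarrow\mathcal N(0,v)$ under $Q$, and $\mathbb P(\sum X_\ell=L)\sim(2\pi V)^{-1/2}$.*

*Proof.* Let $\psi(y,\omega)$ be the joint characteristic function of $Y$ and $(\sum X_\ell-L)/\sqrt V$. Fourier inversion gives
$$\mathbb E\big[e^{iyY};\ \textstyle\sum X_\ell=L\big]=\dfrac1{2\pi\sqrt V}\displaystyle\int_{|\omega|\le\pi\sqrt V}\psi(y,\omega)\,d\omega .$$
Use $|q+pe^{iu}|\le e^{-2pq\sin^2(u/2)}$ and $\sin^2(u+u')\ge\frac12\sin^2u-u'^2$. On the range of integration, these give
$$|\psi(y,\omega)|\le\exp\Big(\tfrac12y^2\sum a_\ell^2p_\ell q_\ell-\omega^2/\pi^2\Big).$$
In case (ii), Lyapunov's theorem gives $\psi\to e^{-(vy^2+\omega^2)/2}$, and dominated convergence proves both claims. The same argument, with $v=0$, proves (i) when $V\to\infty$.

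If $V$ is bounded, $\mathbb P(\sum X_\ell=L)$ is bounded below. This follows from Chebyshev's inequality, because an integer mean of a sum of independent Bernoulli variables is its mode (Darroch, 1964). Then (i) is immediate. The general case follows by taking subsequences. ∎

### C.2 The likelihood ratio

Pass to a subsequence along which $r\to r_0$. Let $P$ and $Q$ be the laws of $G_L$ and $H_L$. Use the notation of B.3 with $S=\mathcal E$, and write $X_\ell=\mathbf 1_{\ell\in g}$.

The process $H(t)$ leaves a state $g$ at rate $\Omega(g)=\sum_{\ell\notin g}w_\ell$. Computing the expected time spent at a state with $L$ links gives the known identity $P(g)=\Omega(g)\int_0^\infty\pi_t(g)\,dt$; compare Chesson (1976). Hence
$$\frac{P(g)}{Q(g)}=\mathbb P(|H|=L)\,\frac{\Omega(g)}{\sqrt I}\int_{-\sqrt I}^\infty e^{\Lambda(u)}\,du,\qquad \Lambda(u)=\log\frac{\pi_{1+u/\sqrt I}(g)}{\pi_1(g)} . \tag{13}$$
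We evaluate each factor under $Q$.

*The slope.* Put $\xi=\Lambda'(0)=Z/\sqrt I$. When $|g|=L$,
$$\xi=\sum a_\ell(X_\ell-p_\ell),\qquad a_\ell=\frac{w_\ell/p_\ell-D/V}{\sqrt I}.$$
Here $\sum a_\ell p_\ell q_\ell=0$ and $\sum a_\ell^2p_\ell q_\ell=1-r^2$. Jensen's inequality, the bound $w_\ell/p_\ell\le1+w_\ell\le he^{w_\ell/h}$, and (2) give
$$\sum|a_\ell|^3p_\ell q_\ell\le\frac{2}{I^{3/2}}\sum\Big(\frac{w_\ell}{p_\ell}\Big)^3p_\ell q_\ell\le\frac{6h}{\sqrt I}\to0 .$$
By Lemma 7(ii), $\xi\Rightarrow\mathcal N(0,1-r_0^2)$ and $\mathbb P(|H|=L)\sim(2\pi V)^{-1/2}$.

*The exit rate.* Under the law of $H$, $\Omega/D$ has mean one and variance at most $I/D^2\le h/D\to0$. By Lemma 7(i), $\Omega/D\to1$ in $Q$-probability.

*The curvature.* We have $-\Lambda''(u)=I^{-1}\sum X_\ell b_\ell(1+u/\sqrt I)$. Fix $u$. By (8) and $b_\ell\le2$, under the law of $H$ this has mean $1+o(1)$ and variance at most $8/I$. By Lemma 7(i), it tends to one in $Q$-probability. It is monotone in $u$, so the convergence is uniform on bounded intervals. On such intervals, $\Lambda(u)=u\xi-u^2/2+o_Q(1)$ uniformly.

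*The tails.* Suppose $|\xi|\le T/8$ and $-\Lambda''\ge\frac12$ on $[-T,T]$. Then $\Lambda(\pm T)\le-T^2/8$. Concavity and $\Lambda(0)=0$ give $\Lambda(u)\le-T|u|/8$ for $|u|\ge T$. The tails therefore contribute at most $16e^{-T^2/8}/T$ to the integral. Since $\xi$ is tight and $T$ is arbitrary, the integral equals $\sqrt{2\pi}\,e^{\xi^2/2}+o_Q(1)$.

Substituting in (13),
$$\frac{dP}{dQ}=r\,e^{\xi^2/2}+o_Q(1). \tag{14}$$
With $\chi$ standard normal, bounded convergence gives
$$d_{TV}(P,Q)=\mathbb E_Q\Big(1-\frac{dP}{dQ}\Big)_+\to\mathbb E\Big(1-r_0e^{(1-r_0^2)\chi^2/2}\Big)_+=\Delta(r_0).$$
If $r_0>0$, the limit of (14) is positive and has mean one. Le Cam's first lemma gives mutual contiguity, and his third lemma gives
$$\xi\Rightarrow\mathcal N\big(0,(1-r_0^2)/r_0^2\big)\quad\text{under }P; \tag{15}$$
see van der Vaart (1998, Chapter 6).

### C.3 No other linking probabilities do better

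It remains to prove the lower bound on the infimum when $0<r_0<1$. Let $Q'$ be any sequence of conditioned independent-link laws, with probabilities $p'_\ell=1-q'_\ell$. By continuity, we may assume $0<p'_\ell<1$. Multiplying all the odds by one constant does not change $Q'$, so we may also assume $\sum p'_\ell=L$. Put
$$d_\ell=p'_\ell-p_\ell,\qquad u_\ell=p_\ell q_\ell+p'_\ell q'_\ell+|d_\ell|,\qquad \Theta=\sum d_\ell^2/u_\ell .$$
Along a subsequence, $\Theta$ either tends to infinity or is bounded.

*Case $\Theta\to\infty$.* Consider $\Theta^{-1}\sum(d_\ell/u_\ell)(X_\ell-p_\ell)$. Under the two product laws, it has means $0$ and $1$ and variances at most $1/\Theta$. By Lemma 7(i), it tends to $1$ under $Q'$ and to $0$ under $Q$. By contiguity, it also tends to $0$ under $P$. Hence $d_{TV}(P,Q')\to1$.

*Case $\Theta$ bounded.* Let $\gamma_\ell\ge0$ satisfy $\max\gamma_\ell\to0$ and $\sum\gamma_\ell p_\ell q_\ell=O(1)$. We have $|p'_\ell q'_\ell-p_\ell q_\ell|\le|d_\ell|$, so $u_\ell\le2p_\ell q_\ell+2|d_\ell|$. By Cauchy–Schwarz,
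$$\Big(\sum\gamma_\ell|d_\ell|\Big)^2\le\Theta\sum\gamma_\ell^2u_\ell\le o(1)\Big(1+\sum\gamma_\ell|d_\ell|\Big).$$
Therefore
$$\sum\gamma_\ell\,|p'_\ell q'_\ell-p_\ell q_\ell|\to0. \tag{16}$$

Choose $\varepsilon\to0$ so slowly that $\sum_{|a_\ell|>\varepsilon}a_\ell^2p_\ell q_\ell\to0$. Put $\tilde a_\ell=a_\ell\mathbf 1_{\{|a_\ell|\le\varepsilon\}}$ and $\tilde\xi=\sum\tilde a_\ell(X_\ell-p_\ell)$. By Lemma 7(i) and contiguity, $\tilde\xi$ also satisfies (15). By Cauchy–Schwarz, $\sum\tilde a_\ell p_\ell q_\ell=o(\sqrt V)$.

Apply (16) with $\gamma_\ell$ equal in turn to $1/V$, $\tilde a_\ell^2$ and $|\tilde a_\ell|/\sqrt V$. Together with $|\tilde a_\ell|\le\varepsilon$, this verifies the hypotheses of Lemma 7(ii) for $p'$ and $\tilde a$. With $m'=\sum\tilde a_\ell d_\ell$, we get $\tilde\xi-m'\Rightarrow\mathcal N(0,1-r_0^2)$ under $Q'$.

Consider the event $|\tilde\xi-m'|\le z_{r_0}\sqrt{1-r_0^2}$. Its $Q'$-probability tends to $2\Phi(z_{r_0})-1$. Among intervals of a given length, the centred one has the largest Gaussian mass. So by (15), its $P$-probability is at most $2\Phi(r_0z_{r_0})-1+o(1)$. Hence $d_{TV}(P,Q')\ge\Delta(r_0)-o(1)$. ∎

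## D Scale-free regimes: proof of Proposition 4

In this appendix, constants may depend on $\rho$ and $f$. Let $\varphi$ be any of the functions
$$p(w)=1-e^{-w},\quad \varphi_V=e^{-w}-e^{-2w},\quad \varphi_D=we^{-w},\quad \varphi_I=\frac{w^2}{e^w-1},\quad \varphi_Ie^{w/2}.$$
Each satisfies $\varphi(w)\sim w$ at zero, $\varphi+w|\varphi'|\le Cp$, and $|\varphi'|\le Ce^{-w/4}$.

### D.1 Expectations

Fix $u>0$. In case (a), $\mathbb E\varphi(ut_NW)\to\mathbb E\varphi(utW)$ by bounded convergence.

In case (b), $t_N\to0$ and $\log W$ is a sum of two independent exponential variables. So $\mathbb P(W>y)$ is asymptotic to a multiple of $y^{-\theta}$, with an extra factor $\log y$ when $\alpha=\beta$.

Suppose $\theta\ge1$. We have $\mathbb Ep(tW)\ge\frac t2\int_0^{1/t}\mathbb P(W>y)\,dy$. Hence $\mathbb P(tW>\varepsilon)=o(\mathbb Ep(tW))$ as $t\to0$, for every $\varepsilon>0$. Only the behaviour of $\varphi$ near zero then matters, and
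$$\mathbb E\varphi(utW)\sim u\,\mathbb Ep(tW).$$

Suppose $\theta<1$. Write $\mathbb E\varphi(tW)=\int_0^\infty\varphi'(w)\,\mathbb P(W>w/t)\,dw$. For small $t$, the ratio $\mathbb P(W>w/t)/\mathbb P(W>1/t)$ is at most $Cw^{-\theta}(1+|\log w|)$. Dominated convergence and integration by parts give
$$\mathbb E\varphi(utW)\sim u^\theta\,\theta\,\mathbb P(W>1/t)\int_0^\infty\varphi(w)\,w^{-1-\theta}\,dw .$$
For $\varphi_V$, $\varphi_D$ and $\varphi_I$, the integrals are respectively
$$\frac{(2^\theta-1)\Gamma(1-\theta)}{\theta},\qquad \Gamma(1-\theta),\qquad \Gamma(2-\theta)\,\zeta(2-\theta). \tag{17}$$

In every case, $\mathbb E\varphi(ut_NW)/d_N$ has a finite positive limit. For $\varphi=p$, the limit is strictly increasing in $u$ and equals one at $u=1$.

### D.2 Sums over links

The terms of $\sum_\ell\varphi(ut_Nf_\ell)$ are independent when their links share no node. The variance of the sum is therefore $O(N^3d_N)=O(NL)=o(L^2)$. Taking $\varphi=p$ and $u=1\pm\varepsilon$, and comparing with (1), shows that $\kappa/t_N\to1$ in probability.

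For $u\in[\frac12,2]$, we have $|\varphi(uw)-\varphi(w)|\le C|u-1|\,p(w)$. It follows that
$$\frac1L\sum_\ell\varphi(w_\ell)=\frac{\mathbb E\varphi(t_NW)}{d_N}+o_{\mathbb P}(1).$$
So $V$, $D$ and $I$ have order $L$, and the limits of $r^2$ follow from D.1 and (17). The strict inequalities are strict cases of Cauchy–Schwarz: $\varphi_D^2=\varphi_V\varphi_I$, and $\varphi_I/\varphi_V=(w/p(w))^2$ is strictly increasing.

With probability tending to one, $I/D\le C$ and $\sum\varphi_I(w_\ell)e^{w_\ell/2}\le CI$. For $y\ge2$, Jensen's inequality then gives $\sum\varphi_I(w_\ell)e^{w_\ell/y}\le C^{2/y}I$. Thus a large constant satisfies (2), and $h$ is bounded.

### D.3 Degrees

Given the fitnesses, the link counts of $H((1\pm\varepsilon)t_N/\kappa)$ have means on either side of $L$, at distance of order $L$, and variances $O(L)$. This holds with probability tending to one, by D.2. Hence, with probability tending to one,
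$$H\big((1-\varepsilon)t_N/\kappa\big)\subseteq G_L\subseteq H\big((1+\varepsilon)t_N/\kappa\big).$$
Given only $x_1$, the out-degree of node 1 in $H(ut_N/\kappa)$ is $\mathrm{Bin}(N-1,F_{ut_N}(x_1))$.

In case (a), letting $\varepsilon\to0$ gives $k_1/N\to F_t(x_1)$ in probability.

In case (b), apply D.1 to $x_2^\beta$ in place of $W$. This gives
$$\frac{F_{ut_N}(x)}{F_{t_N}(1)}\to(ux^\alpha)^\eta,\qquad \eta=\min\Big(1,\frac{\mu-1}{\beta}\Big).$$
Since $\bar k_N\to\infty$, we get $k_1/\bar k_N\to x_1^{\alpha\eta}$ in probability. The variable $x_1^{\alpha\eta}$ is Pareto with density exponent (6).

In both cases, exchangeability shows that the fraction of nodes deviating from their limit by more than a fixed amount tends to zero in probability. The law of large numbers for the fitnesses then gives the convergence of the empirical distributions. ∎

## References

Avena, L., Garlaschelli, D., Hazra, R. S., and Lalli, M. (2022). Inhomogeneous random graphs with infinite-mean fitness variables. arXiv:2212.08462.

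Berger, Y. G. (1998). Rate of convergence to normal distribution for the Horvitz–Thompson estimator. *J. Statist. Plann. Inference*, 67:209–226.

Boguñá, M. and Pastor-Satorras, R. (2003). Class of correlated random networks with hidden variables. *Phys. Rev. E*, 68:036112.

Caldarelli, G., Capocci, A., De Los Rios, P., and Muñoz, M. A. (2002). Scale-free networks from varying vertex intrinsic fitness. *Phys. Rev. Lett.*, 89:258702.

Chen, L. H. Y. and Shao, Q.-M. (2001). A non-uniform Berry–Esseen bound via Stein's method. *Probab. Theory Related Fields*, 120:236–254.

Chesson, J. (1976). A non-central multivariate hypergeometric distribution arising from biased sampling with application to selective predation. *J. Appl. Probab.*, 13:795–797.

Darroch, J. N. (1964). On the distribution of the number of successes in independent trials. *Ann. Math. Statist.*, 35:1317–1321.

Diaconis, P. and Freedman, D. (1980). Finite exchangeable sequences. *Ann. Probab.*, 8:745–764.

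Fagin, R. (1977). Asymptotic miss ratios over independent references. *J. Comput. System Sci.*, 14:222–250.

Flegel, F. and Sokolov, I. M. (2013). Canonical fitness model for simple scale-free graphs. *Phys. Rev. E*, 87:022806. arXiv:1211.5498.

Gordon, L. (1983). Successive sampling in large finite populations. *Ann. Statist.*, 11:702–706.

Hájek, J. (1964). Asymptotic theory of rejective sampling with varying probabilities from a finite population. *Ann. Math. Statist.*, 35:1491–1523.

Jiang, B., Nain, P., and Towsley, D. (2017). On the convergence of the TTL approximation for an LRU cache under independent stationary request processes. arXiv:1707.06204.

Lee, J.-S., Goh, K.-I., Kahng, B., and Kim, D. (2006). Intrinsic degree-correlations in the static model of scale-free networks. *Eur. Phys. J. B*, 49:231–238.

Rosén, B. (1972). Asymptotic theory for successive sampling with varying probabilities without replacement, I and II. *Ann. Math. Statist.*, 43:373–397 and 748–776.

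van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

van Santvoort, M. and van der Hoorn, P. (2023). From inhomogeneous random digraphs to random graphs with fixed arc counts. arXiv:2309.06066.

Vanni, F. (2021). Incremental formation of scale-free fitness networks. arXiv:2106.02168.
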